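# The constrained existence problem for subgame perfect equilibria with ω-regular Boolean objectives: a complete classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider turn-based games on finite graphs in which each player has an ω-regular objective, and ask whether some subgame perfect equilibrium (SPE) has its payoff between two thresholds. For the relaxed notion of weak SPE, the complexity is known for all nine classical types of objectives. For SPEs it was known for Reachability, Safety, Co-Büchi and Parity objectives. We settle the other five types: the problem is P-complete for Büchi, NP-complete for Streett, $\Pi_2^p$-complete for Rabin, and PSPACE-complete for Muller and Explicit Muller objectives. We also classify it for every fixed number $k\ge2$ of players. In particular, Explicit Muller objectives give a P-complete problem with two players and a PSPACE-complete one with three. Finally, for weak SPEs with Rabin, Streett or Muller objectives, the problem is W[2]-hard when parameterized by the number of players.

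## 1 Introduction

In a *multiplayer graph game*, the components of a reactive system and its environment move a token along the edges of a graph, each with its own objective. A *Nash equilibrium* (NE) is a strategy profile that no player gains from leaving alone. It may rest on threats that nobody would carry out. *Subgame perfect equilibria* (SPEs) exclude such threats by requiring an NE after every history.

With ω-regular objectives SPEs always exist [24], so the algorithmic question is whether some SPE makes given players win and others lose. Brihaye, Bruyère, Goeminne and Raskin [5] classified this *constrained existence problem* for *weak SPEs*, which only have to resist finitely many changes of strategy. Their results extend to SPEs for Reachability and Safety objectives. They asked for the complexity of SPEs with the other objectives. They also asked whether the number of players alone is a sufficient parameter for the tractability of weak SPEs with Rabin, Streett and Muller objectives.

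**Main contributions.** We answer both questions.

- We complete the classification for SPEs (Theorem 1). Büchi and Streett objectives behave as for weak SPEs. The other three open cases do not: Rabin objectives move from NP-complete to $\Pi_2^p$-complete, Muller objectives from NP-complete to PSPACE-complete, and Explicit Muller objectives from P-complete to PSPACE-complete.
- We classify the problem for each fixed number $k\ge2$ of players. For Explicit Muller objectives, hardness starts exactly at three players. For Parity objectives, the problem is equivalent to solving parity games, through a reduction running in time $2^{O(k)}$ times a polynomial.
- For weak SPEs with Rabin, Streett or Muller objectives, the number of players is not a sufficient parameter unless FPT = W[2].

**Related work and additional contributions.** The Büchi case for weak SPEs, open in the first version of [5], is P-complete [11]. The closest work on SPEs is by Brice, Raskin and van den Bogaard [4]. They prove NP-completeness for Parity and Co-Büchi objectives, closing a gap left in [12], and fixed parameter tractability in the numbers of players and colors together. See [1, 2] for recent accounts. For general ω-recognizable preferences the problem is EXPTIME-complete [6]. To our knowledge, the five types treated here had not been classified for SPEs. For NEs, the problem is polynomial with Büchi objectives [25] and in $\mathrm{P}^{\mathrm{NP}[\log]}$ with Rabin objectives [26].

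We start from the characterization of SPEs by negotiation games, due to Flesch and Predtetchinski [10] and to Brice, Raskin and van den Bogaard [3, 4]. Our Streett upper bound directly adapts the argument of [4], and several lower bounds are inherited from zero-sum games. The main new arguments concern Büchi, Rabin and Explicit Muller objectives. Negotiation games are close to obliging games [7, 14], and our two-player algorithm extends Horn's theorem [15] to a game of that kind. Other borrowed ideas are credited where they are used.

A recent preprint announces a polynomial algorithm for parity games [28]. Granting it, the Parity case is P-complete for fixed $k$ and fixed parameter tractable in $k$. None of our proofs uses it.

**Structure of the paper.** Section 2 states the problem and the main theorem. Section 3 characterizes SPE outcomes. Section 4 treats an arbitrary number of players, and Section 5 treats that number as a constant or a parameter. Section 6 concludes.

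## 2 Preliminaries

### 2.1 Multiplayer Boolean games

A *Boolean game* has $k$ players, a finite directed graph $(V,E)$ in which every vertex has a successor, a partition $(V_i)_i$ of $V$ among the players, and an objective for each player. *Plays* are infinite paths and *histories* are nonempty finite paths. We write $\mathrm{Occ}(\rho)$ and $\mathrm{Inf}(\rho)$ for the sets of vertices that $\rho$ visits, and visits infinitely often. A *sink* is a vertex whose only outgoing edge is a loop.

A player *wins* the plays in his objective and *loses* the others. The *payoff* of a play is the vector in $\{0,1\}^k$ that marks its winners. All players have objectives of the same type:

- *Reachability*, *Safety*: $\mathrm{Occ}(\rho)$ meets, respectively avoids, a set $F$.
- *Büchi*, *Co-Büchi*: $\mathrm{Inf}(\rho)$ meets, respectively avoids, a set $F$.
- *Parity*: the largest color in $\mathrm{Inf}(\rho)$ is even, for a coloring of $V$ by positive integers.
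- *Rabin*: for some pair $(G,R)$ of a given list, $\mathrm{Inf}(\rho)$ meets $G$ and avoids $R$.
- *Streett*: for every pair $(G,R)$ of a given list, $\mathrm{Inf}(\rho)$ avoids $G$ or meets $R$.
- *Muller*: the set of colors of $\mathrm{Inf}(\rho)$ belongs to a given list of sets.
- *Explicit Muller*: $\mathrm{Inf}(\rho)$ belongs to a given list $\mathcal F$ of nonempty sets.

Unless Reachability or Safety is mentioned, objectives depend only on $\mathrm{Inf}(\rho)$. In particular they are prefix-independent.

### 2.2 Solution concepts

A *strategy* of player $i$ assigns a successor to each history ending in $V_i$. A profile $\sigma$ of strategies and an initial vertex $v_0$ determine a play, the *outcome*. The profile is an *NE* if no player who loses the outcome can win by changing only his own strategy. It is an *SPE* if its continuation after every history from $v_0$ is an NE. The outcomes of these continuations are its *subgame outcomes*. *Weak SPEs* are defined likewise, allowing only changes on finitely many histories.

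### 2.3 Constraint problem

The *constraint problem* takes a game, a vertex $v_0$ and thresholds $x,y\in\{0,1\}^k$. It asks whether some SPE from $v_0$ has a payoff $p$ with $x\le p\le y$.

**Theorem 1.** *The constraint problem is complete for the classes in the last two columns below. In the Parity case with $k$ fixed, equivalence is under polynomial Turing reductions.*

| Objectives | Weak SPEs [5, 11] | SPEs | SPEs, fixed $k\ge2$ |
|---|---|---|---|
| Büchi | P | **P** | P |
| Co-Büchi | NP | NP [4, 12] | P |
| Parity | NP | NP [4] | **equivalent to parity games** |
| Streett | NP | **NP** | **NP** |
| Rabin | NP | $\mathbf{\Pi_2^p}$ | **coNP** |
| Explicit Muller | P | **PSPACE** | **P if $k=2$, PSPACE if $k\ge3$** |
| Muller | NP | **PSPACE** | **PSPACE** |
| Reachability, Safety | PSPACE | PSPACE [5] | P |

Bold entries are new. The other entries of the last column follow from [4, 5], and we obtain them again along the way. We use the following results on finite two-player zero-sum games.

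**Fact 2.**

(a) *These games are determined. A player with a Rabin objective has a positional strategy that wins from his whole winning region* [8, 27].

(b) *Deciding whether a player can enforce his objective is P-hard for reaching a given sink* [17], *NP-complete for Rabin objectives* [8], *PSPACE-complete for Muller objectives* [16], *and polynomial for Explicit Muller objectives* [15, 19].

(c) *The existence of a path that satisfies a Streett objective is decidable in polynomial time* [9].

## 3 Characterization

### 3.1 Negotiation games

Let $\Lambda\subseteq V$. A play is *$\Lambda$-consistent* if it is won by the owner of every vertex of $\Lambda$ that it visits. Suffixes of $\Lambda$-consistent plays are $\Lambda$-consistent.

**Definition 3.** The *negotiation game* $N_i(\Lambda)$ opposes Prover (he) and Challenger (she). Its positions are the vertices of $V$. At position $v$:

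1. Prover chooses a *proposal*, that is, a $\Lambda$-consistent play $\rho$ from $v$ that player $i$ loses.
2. Challenger chooses a *challenge* $(h,w)$, where $h$ is a prefix of $\rho$ ending in $V_i$ and $w$ is any successor of the last vertex of $h$. The next position is $w$.

Whoever cannot move loses. If the challenges $(h_0,w_0),(h_1,w_1),\dots$ go on forever, Challenger wins if and only if player $i$ wins the play $h_0h_1\cdots$.

Let $P_i(\Lambda)$ be Prover's winning region, and put
$$\mathrm{nego}(\Lambda)=\bigcup_i\,\bigl(V_i\setminus P_i(\Lambda)\bigr).$$
Enlarging $\Lambda$ removes proposals, so nego is monotone. Its least fixed point $\Lambda^*$ is reached from $\emptyset$ in at most $|V|$ iterations, and it is contained in every $\Lambda$ with $\mathrm{nego}(\Lambda)\subseteq\Lambda$.

The next theorem is that of [3, 4, 10]. We prove it because our presentation differs slightly.

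**Theorem 4.** *A play is the outcome of an SPE if and only if it is $\Lambda^*$-consistent.*

*Proof.* $(\Rightarrow)$ Let $\sigma$ be an SPE. Let $\Lambda$ be the set of vertices $v$ whose owner wins every subgame outcome starting at $v$. All subgame outcomes are $\Lambda$-consistent. If $v\in V_i\setminus\Lambda$, then player $i$ loses the subgame outcome after some history ending in $v$. He therefore loses every continuation of that history in which the others follow $\sigma$. So Prover wins $N_i(\Lambda)$ from $v$ by always proposing the current subgame outcome. Hence $\mathrm{nego}(\Lambda)\subseteq\Lambda$ and $\Lambda^*\subseteq\Lambda$.

$(\Leftarrow)$ An SPE exists from every vertex [24], so by the first part a $\Lambda^*$-consistent play starts at every vertex. We define a profile that always follows a $\Lambda^*$-consistent *plan*, initially the given play, and that punishes at most one player at a time. Suppose that player $j$ leaves the plan along an edge $(u,w)$.

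- If $j$ is being punished, his move is read as a challenge, and Prover's next proposal becomes the plan.
- Otherwise, if $j$ loses the plan, then $u\notin\Lambda^*$, so $u\in P_j(\Lambda^*)$. As $(u,w)$ is a challenge to every proposal at $u$, also $w\in P_j(\Lambda^*)$. Now $j$ becomes the punished player, and the plans are given by a winning strategy of Prover in $N_j(\Lambda^*)$ from $w$.
- Otherwise nobody is punished, and any $\Lambda^*$-consistent play from $w$ becomes the plan.

Take a subgame whose outcome $j$ loses, and let only $j$ deviate. He is punished from his first deviation on. The resulting play ends either with a proposal or with an infinite negotiation won by Prover. In both cases $j$ loses. ∎

We shall use three consequences.

- **(C1)** An instance is positive if and only if, for some $\Lambda$ with $\mathrm{nego}(\Lambda)\subseteq\Lambda$, some $\Lambda$-consistent play from $v_0$ meets the thresholds.
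- **(C2)** It is negative if and only if there are sets $\emptyset=\Lambda_0,\dots,\Lambda_{|V|}$ with $\Lambda_{t+1}\subseteq\mathrm{nego}(\Lambda_t)$ such that no $\Lambda_{|V|}$-consistent play from $v_0$ meets the thresholds.
- **(C3)** Suppose that each vertex of $\Lambda$ has an edge to a sink where its owner wins. Then $\Lambda\subseteq\mathrm{nego}(\emptyset)$, and so $\mathrm{nego}(\Lambda)\subseteq\Lambda^*$.

### 3.2 Short proposals and zero-sum games

A challenge $(h,w)$ at position $v$ defines the *move* $(v,\mathrm{Occ}(h),w)$. A proposal *offers* the moves defined by its challenges. The winner of an infinite sequence of moves $(v_t,X_t,v_{t+1})$ depends only on its *limit*, the set of vertices that lie in infinitely many $X_t$.

Call a lasso $h\ell^\omega$ *short* if $h\ell$ has length at most $2|V|^2$. Similar reductions to lassos appear in [4, 14].

**Lemma 5.** *For every play $\rho$ there is a short lasso $\rho'$ with the same first vertex and the same sets* Occ *and* Inf*, such that each prefix of $\rho'$ has the same last vertex and the same set* Occ *as some prefix of $\rho$.*

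*Proof.* Cut $\rho$ at the first occurrence of each vertex. Remove the cycles from each finite piece, keeping its endpoints. Replace the final, infinite piece by a simple path through its vertices to $\mathrm{Inf}(\rho)$, followed by the repetition of a closed walk of length at most $|V|^2$ that visits exactly $\mathrm{Inf}(\rho)$. The order of first occurrences is unchanged, and each new piece uses only vertices of the old one. ∎

If $\rho$ is a proposal, then so is $\rho'$, and it offers no additional move. We may thus restrict Prover to short proposals. This makes $N_i(\Lambda)$ a finite game whose vertices are positions, short proposals and moves, so Fact 2(a) applies to it. The moves offered by a short proposal can be listed in polynomial time.

**Lemma 6.** *In a two-player game where player 2 has the empty objective, player 1 loses the outcome of some SPE from $v_0$ if and only if player 2 can force him to lose from $v_0$.*

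*Proof.* Let $U$ be the set of vertices from which player 2 can force this. From outside $U$, player 1 has a winning strategy, so he wins in every NE.

Let $\Lambda=V_1\setminus U$. The plays that follow a forcing strategy stay in $U$, so they are proposals and $U\subseteq P_1(\Lambda)$. A $\Lambda$-consistent play starts at every vertex, and player 2 loses all plays, so $P_2(\Lambda)=V$. Thus $\mathrm{nego}(\Lambda)\subseteq\Lambda$, and (C1) applies when $v_0\in U$. ∎

Every type can express the empty objective. Every type can also express reaching a given sink, except Safety, which can express avoiding it. We may add players who own no vertex. By Fact 2(b), for every $k\ge2$ the constraint problem is therefore

- P-hard for all nine types;
- NP-hard for Streett, coNP-hard for Rabin and PSPACE-hard for Muller objectives;
- at least as hard as parity games for Parity objectives.

## 4 Complexity classes of the constraint problem

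### 4.1 P-completeness

**Theorem 7.** *The constraint problem for Büchi objectives is P-complete.*

The negotiation game has exponentially many proposals. We show that the best one can be found by a graph search, using a variant of Ummels's algorithm for NEs [25].

**Lemma 8.** *Given Büchi objectives $(F_j)_j$ on a graph, possibly with dead ends, one can decide in polynomial time whether some $\Lambda$-consistent play from $v$ has its payoff between $x$ and $y$.*

*Proof.* Start with $U=V\setminus\bigcup_{y_j=0}F_j$. For a strongly connected component $S$ of the subgraph induced by $U$, let $J_S=\{j: F_j\cap S\ne\emptyset\}$ and $D_S=\bigcup_{j\notin J_S}(\Lambda\cap V_j)$. Delete $u\in S$ from $U$ if one of the following holds:

- $u$ lies on no cycle in $U$;
- $x_j=1$ for some $j\notin J_S$;
- every path from $v$ to $u$ in the whole graph meets $D_S$, endpoints included.

Recompute the components and repeat until nothing changes.

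Let $\rho$ be a solution with $\mathrm{Inf}(\rho)\subseteq U$, which holds initially. Then $\mathrm{Inf}(\rho)$ lies in one component $S$. The winners of $\rho$ belong to $J_S$, so $\rho$ avoids $D_S$. Hence no vertex of $\mathrm{Inf}(\rho)$ is ever deleted.

Conversely, let $S$ be a component of the final set $U$. It avoids $D_S$. The play that reaches $S$ while avoiding $D_S$, and then visits exactly $S$ forever, is a solution. ∎

*Proof of Theorem 7.* Hardness follows from Lemma 6. By Theorem 4 and Lemma 8, it suffices to compute $P_i(\Lambda)$ in polynomial time.

Challenger wins an infinite negotiation if and only if infinitely many of its moves $(v,X,w)$ have $X\cap F_i\neq\emptyset$. Call such moves *marked*. Let $\mathrm{Pre}(Y,Z)$ be the set of positions that have a proposal whose marked moves all end in $Y$ and whose unmarked moves all end in $Z$. Then
$$P_i(\Lambda)=\mu Y.\,\nu Z.\,\mathrm{Pre}(Y,Z).$$
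Indeed, inside this set Prover can ensure that the stage at which the current position entered $Y$ never increases, and that it decreases at each marked move. Outside it, Challenger can force in at most $|V|$ rounds either that Prover is stuck or that a marked move ends outside it again.

To evaluate $\mathrm{Pre}(Y,Z)$, take the product of the graph with a bit that records whether $F_i$ has been visited, the current vertex included. For $u\in V_i$, delete $(u,1)$ if $u$ has a successor outside $Y$, and delete $(u,0)$ if $u$ has a successor outside $Z$. Then $v\in\mathrm{Pre}(Y,Z)$ if and only if the remaining graph has a $\Lambda$-consistent play that starts at the initial copy of $v$ and is lost by $i$. Lemma 8 decides this. The fixed point requires $O(|V|^2)$ evaluations of Pre. ∎

### 4.2 NP-completeness

**Theorem 9.** *The constraint problem for Streett objectives is NP-complete, also for each fixed $k\ge2$.*

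*Proof.* Hardness follows from Lemma 6. For membership we argue as in [4]. Prover has a Rabin objective in the finite game $N_i(\Lambda)$, so he needs only one short proposal per position.

Following (C1), guess $\Lambda$ and a short $\Lambda$-consistent lasso from $v_0$ that meets the thresholds. For each $i$, guess a set $U_i\supseteq V_i\setminus\Lambda$ and a short proposal at each vertex of $U_i$. Check that all the offered moves end in $U_i$, and that no infinite path of these moves satisfies the Streett objective of $i$. There are polynomially many such moves, so Fact 2(c) applies. ∎

### 4.3 $\Pi_2^p$-completeness

**Theorem 10.** *The constraint problem for Rabin objectives is $\Pi_2^p$-complete.*

Here it is Challenger who has a positional strategy. Such a strategy must answer exponentially many proposals, so it cannot be guessed. We guess a progress measure instead, in the manner of Klarlund and Kozen [18], and we only need to define it on the $|V|$ positions.

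#### 4.3.1 Membership

Fix a player with $d$ Rabin pairs. A *ranking* of $C\subseteq V$ is an ordered partition $(C_1,\dots,C_s)$ of $C$ in which some blocks carry a pair $(G,R)$ and, recursively, a ranking of the block. A move $(v,X,w)$ *respects* the ranking if $v\in C_a$ and $w\in C_b$ for some $a,b$ such that either

- $b<a$, or
- $b=a$, the block carries a pair $(G,R)$ with $X\cap R=\emptyset$, and either $X$ meets $G$ or the move respects the ranking of the block.

A ranking of depth at most $d+1$ has polynomial size, as each level has at most $|V|$ blocks.

**Lemma 11.** *Let $M$ be a set of moves between vertices of $C$. Every infinite path of moves from $M$ satisfies the Rabin objective if and only if all moves of $M$ respect some ranking of $C$ of depth at most $d+1$.*

*Proof.* $(\Leftarrow)$ An infinite path eventually stays in one block, and from then on it avoids the set $R$ of that block. Either it meets $G$ infinitely often, or it eventually respects the ranking of the block and we conclude by induction on the depth.

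$(\Rightarrow)$ Take as blocks the strongly connected components of $(C,M)$, in reverse topological order. If a block has internal moves, some path uses each of them infinitely often. So there is a pair $(G,R)$ such that all of them avoid $R$ and one of them meets $G$. Attach this pair to the block, and recurse on the internal moves that avoid $G$. The pair cannot be selected again further down, which bounds the depth. ∎

**Proposition 12.** *The constraint problem for Rabin objectives is in $\Pi_2^p$.*

*Proof.* We certify negative instances by (C2). Guess $\Lambda_1,\dots,\Lambda_{|V|}$. For all $t<|V|$ and all $i$, guess a ranking of depth at most $d_i+1$ of a set $C_{t,i}\supseteq\Lambda_{t+1}\cap V_i$, where $d_i$ is the number of pairs of $i$. Then verify that:

1. every short proposal of $N_i(\Lambda_t)$ at a vertex of $C_{t,i}$ offers a move that respects this ranking;
2. no short $\Lambda_{|V|}$-consistent lasso from $v_0$ meets the thresholds.

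Both conditions are in coNP. Under the first, Challenger wins from $C_{t,i}$ by choosing such moves (Lemma 11), so $\Lambda_{t+1}\subseteq\mathrm{nego}(\Lambda_t)$. Conversely, let $C_{t,i}$ be her winning region. Lemma 11, applied to the moves that a positional winning strategy selects there, provides the ranking. So the complement of the problem is in $\Sigma_2^p$. ∎

#### 4.3.2 Hardness

**Proposition 13.** *The constraint problem for Rabin objectives is $\Pi_2^p$-hard.*

The reduction combines the clause loop of [25] with the pairs of opposite literals of [8]. Prover must exhibit a satisfying assignment, and Challenger may contest one of its universal variables.

*Proof.* Deciding the truth of
$$\psi=\forall\xi_1\dots\xi_n\ \exists\eta_1\dots\eta_m\ \ C_1\wedge\dots\wedge C_q,$$
with $n\geq1$ and nonempty clauses $C_s$, is $\Pi_2^p$-complete [22]. The players are $1$, $z$, $\delta$ and one player for each literal. The initial vertex is $g$. In the table, $e_{n+1}$ and $C_{q+1}$ both stand for $C_1$.

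| Vertex | Owner | Successors |
|---|---|---|
| $g$ | $1$ | $e_1,\ \bot$ |
| $e_j$, $1\le j\le n$ | $\delta$ | $u_{\xi_j},\ u_{\neg\xi_j}$ |
| $u_\ell$, $\ell\in\{\xi_j,\neg\xi_j\}$ | $\ell$ | $c_\ell,\ \top$ |
| $c_\ell$, $\ell\in\{\xi_j,\neg\xi_j\}$ | $1$ | $e_{j+1},\ d_{\neg\ell}$ |
| $d_\ell$, $\ell\in\{\xi_j,\neg\xi_j\}$ | $z$ | $g,\ \top$ |
| $C_s$ | $\delta$ | $(C_s,\ell)$ for $\ell\in C_s$ |
| $(C_s,\ell)$ | $\ell$ | $C_{s+1},\ \top$ |
| sinks $\top,\bot$ | $\delta$ | |

The objectives, all of Rabin type, are as follows.

- Player $\delta$ never wins.
- Player $z$ wins if a sink is reached.
- Player $\ell$ wins if $g$, $\bot$ and all vertices $(C_s,\neg\ell)$ are visited finitely often.
- Player 1 has the pair $(\{\top\},\emptyset)$ and all the pairs $(\{d_\ell\},\{d_{\neg\ell}\})$.

Let $\Lambda$ be the set of vertices owned by $z$ or by a literal player. It satisfies the hypothesis of (C3). We show that $\psi$ is true if and only if player 1 loses the outcome of some SPE.

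*Suppose that $\psi$ is false.* Let $\alpha$ be an assignment of the $\xi_j$ that has no satisfying extension. Consider a proposal of $N_1(\Lambda)$ at $e_1$. It does not reach $\top$, as player 1 loses it. It visits some $u_\ell$, so player $\ell$ wins it. Hence it avoids $\bot$ and visits $g$ finitely often, so it ends in the clause loop. Then $z$ loses, and no $d_\ell$ is visited at all.

The proposal thus passes once through vertices $c_{\ell_1},\dots,c_{\ell_n}$ and then stays in the clause loop. Let $L$ consist of $\ell_1,\dots,\ell_n$ and of the literals used infinitely often in the loop. All players of $L$ win, so $L$ contains no two opposite literals. Since $L$ meets every clause, some $\ell_j$ is false under $\alpha$.

Challenger answers such a proposal by going from $c_{\ell_j}$ to $d_{\neg\ell_j}$. Every proposal at $g$ or at some $d_\ell$ visits $g$, and she answers it by going from the first visit of $g$ to $e_1$. The resulting play visits infinitely many vertices $d_\ell$, all with $\ell$ true under $\alpha$, so she wins. Hence $g\in\mathrm{nego}(\Lambda)\subseteq\Lambda^*$, and player 1 wins in every SPE.

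*Suppose that $\psi$ is true.* For each assignment $\alpha$ of the $\xi_j$, fix a satisfying extension. Let $\rho_\alpha$ be a play from $e_1$ that ends in the clause loop, visits no $d_\ell$, and uses only literals that are true in this extension. It is a proposal of $N_1(\Lambda)$.

Prover maintains an assignment $\alpha$. If the negotiation starts at $c_\ell$, he initially makes $\ell$ true. At a position on $\rho_\alpha$ he proposes a suffix of $\rho_\alpha$. At $d_\ell$, $g$ and $\bot$ he proposes $d_\ell g\bot^\omega$, $g\bot^\omega$ and $\bot^\omega$. When Challenger goes from $c_\ell$ to $d_{\neg\ell}$, he flips the variable of $\ell$. Then $\top$ is never visited, and the visits to $d_\ell$ and $d_{\neg\ell}$ alternate for each $\ell$. So $V_1\subseteq P_1(\Lambda)$.

Every vertex starts a $\Lambda$-consistent play, namely one ending in $\top$ or the play $\bot^\omega$. So $P_\delta(\Lambda)=V$. All remaining vertices are in $\Lambda$, hence $\mathrm{nego}(\Lambda)\subseteq\Lambda$. By (C1), $g\bot^\omega$ is an SPE outcome, and player 1 loses it. ∎

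### 4.4 PSPACE-completeness

**Theorem 14.** *The constraint problem is PSPACE-complete for Muller objectives, also for each fixed $k\ge2$. It is PSPACE-complete for Explicit Muller objectives, also for each fixed $k\ge3$.*

Hardness for Muller objectives follows from Lemma 6. The next two propositions give the rest.

#### 4.4.1 Membership

**Proposition 15.** *The constraint problem is in PSPACE whenever each objective depends only on $\mathrm{Inf}(\rho)$ and can be evaluated on a given set in polynomial space.*

*Proof.* Short lassos can be enumerated in polynomial space, so it suffices to compute $P_i(\Lambda)$. We use the recursion of McNaughton and Zielonka [21, 27] in fixed point form, as in [13], storing only sets of positions.

Let $S\subseteq V$, and let $e$ be a rule that awards each move $(v,X,w)$ with $X\not\subseteq S$ to Prover or to Challenger. Let $N(S,e)$ be the negotiation game stopped at the first such move, with the winner given by $e$. For $S=V$ this is $N_i(\Lambda)$. For $S=\emptyset$ it lasts one round, and we solve it by enumerating the short proposals.

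Let $S\ne\emptyset$. Let $O$ be Challenger if the objective of $i$ accepts the set $S$, and Prover otherwise. Write $W_O$ for the winning region of $O$. For $c\in S$ and $Z\subseteq V$, let $e_{c,Z}$ extend $e$ by awarding a move with $c\in X\subseteq S$ to $O$ if and only if $w\in Z$. We claim that
$$W_O(S,e)=\nu Z.\ \bigcap_{c\in S}W_O(S\setminus\{c\},e_{c,Z}).$$

A winning strategy in $N(S,e)$ never leaves $Z=W_O(S,e)$. So it also wins each game on the right for this $Z$, which gives the inclusion from left to right.

Conversely, from the fixed point $Z$, let $O$ run cyclically through the vertices $c\in S$. For the current $c$, it follows a winning strategy of $N(S\setminus\{c\},e_{c,Z})$ until a move with $c\in X\subseteq S$ occurs. That move ends in $Z$, and $O$ passes to the next $c$. Either the negotiation eventually follows one of these strategies, or its limit is $S$. In both cases $O$ wins.

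The opponent of $O$ wins on the complement. The recursion has depth $|V|$. Each level stores one vertex and a constant number of subsets of $V$, and $e$ can be read off the stack. ∎

#### 4.4.2 Hardness

**Proposition 16.** *The constraint problem for Explicit Muller objectives is PSPACE-hard with three players.*

We use the dialogue of Hunter and Dawar [16], in which one side names a term of a formula and the other answers with one of its literals. Their winning condition ignores which terms are named, so its explicit list is exponentially long. We let Challenger visit every term *without* allowing Prover to answer. All relevant sets then contain all the terms, and the list becomes short. Players 2 and 3 enforce this: a proposal cannot satisfy both of them while player 1 loses.

*Proof.* Let $\psi=Q_n\xi_n\dots Q_1\xi_1\ (T_1\vee\dots\vee T_m)$, where each term $T_a$ is a nonempty conjunction of literals. Deciding whether $\psi$ is false is PSPACE-complete [23]. The initial vertex is $r$, which we also call $b_0$.

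| Vertex | Owner | Successors |
|---|---|---|
| $r$ | 1 | $q,\ s_1,\dots,s_m,\ \bot_2,\ \bot_3$ |
| $q$ | 1 | $t_1,\dots,t_m,\ \bot_2,\ \bot_3$ |
| $b_j$, $1\le j<n$ | 1 | $\xi_j,\ \neg\xi_j,\ \bot_2,\ \bot_3$ |
| $s_a$ | 2 | $t_a,\ \top$ |
| $t_a$ | 2 | $r$ and the literals of $T_a$ |
| $\xi_j,\ \neg\xi_j$ | 3 | $b_{j-1},\ \top$ |
| sinks $\top,\bot_2$ | 2 | |
| sink $\bot_3$ | 3 | |

For $i=2,3$, let $\mathcal F_i=\{\{\top\},\{\bot_i\}\}$. Put
$$B=\{r,q\}\cup\{s_a,t_a: 1\le a\le m\},\qquad L_j=\{b_h,\xi_h,\neg\xi_h:1\le h<j\}.$$
The list $\mathcal F_1$ consists of $\{\top\}$, $B$, and the following sets:

- $B\cup L_j\cup\{\xi_j\}$ and $B\cup L_j\cup\{\neg\xi_j\}$, for each existential $\xi_j$;
- $B\cup L_j\cup\{\xi_j,\neg\xi_j\}$, for each universal $\xi_j$.

Let $\Lambda=V\setminus(V_1\cup\{t_1,\dots,t_m\})$. It satisfies the hypothesis of (C3). We show that $\psi$ is false if and only if player 1 loses the outcome of some SPE.

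A step from some $t_a$ to a literal is called an *answer*. If there are infinitely many answers, the *top variable* is the $\xi_j$ of largest index that is answered infinitely often. Eventually no literal of larger index is visited, and the literals of $\xi_j$ are visited only as answers.

*Suppose that $\psi$ is true.* In $N_1(\Lambda)$, no proposal reaches $\top$. Challenger always challenges at the first vertex of $V_1$ in the proposal. She maintains an assignment that satisfies some term. In it, each existential variable is a fixed function of the universal variables of larger index.

- At $r$ she goes to $s_1,\dots,s_m,q$ in turn.
- At each $b_j$ with $j\geq1$ she goes to $\xi_j$ and $\neg\xi_j$ in turn.
- At $q$ she goes to a vertex $t_a$ such that $T_a$ is currently true.
- After an answer on a universal variable, she flips that variable and updates the existential ones.

A proposal at $s_a$ is won by player 2, so it ends in $\bot_2$. Then player 3 loses it, so it visits no literal and begins with $s_at_ar$. Thus answers occur only after $q$, each answer is a currently true literal, and all of $B$ is visited infinitely often.

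With finitely many answers, the limit is $B$. Otherwise, let $\xi_j$ be the top variable. All of $L_j$ is visited infinitely often, and the variables of larger index are eventually constant. If $\xi_j$ is existential, it is eventually constant too, so exactly one of its literals recurs. If it is universal, its two literals are answered alternately. In all cases the limit belongs to $\mathcal F_1$. Hence $r\in\mathrm{nego}(\Lambda)\subseteq\Lambda^*$, and player 1 wins in every SPE.

*Suppose that $\psi$ is false.* In $N_1(\Lambda)$, Prover maintains an assignment that falsifies every term. In it, each universal variable is a fixed function of the existential variables of larger index. He proposes:

- $u\bot_3^\omega$ at $u\in V_1$, and $\bot_i^\omega$ at $\bot_i$;
- $s_at_ar\bot_2^\omega$ at $s_a$;
- $\ell\, b_{j-1}\bot_3^\omega$ at a literal $\ell$ of $\xi_j$;
- $t_a\ell\, b_{j-1}\bot_3^\omega$ at $t_a$, where $\ell\in T_a$ is a currently false literal and $\xi_j$ is its variable. If $\xi_j$ is existential, he then flips it and updates the universal variables.

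These plays are $\Lambda$-consistent and lost by player 1. Consider an infinite negotiation. It never visits $\top$. If it visits $q$ finitely often, its limit is not in $\mathcal F_1$. Otherwise it has infinitely many answers. As above, exactly one literal of the top variable recurs if that variable is universal, and both recur if it is existential. Again the limit is not in $\mathcal F_1$. So $V_1\subseteq P_1(\Lambda)$.

In $N_2(\Lambda)$, Prover proposes $t_ar\bot_3^\omega$ at $t_a$. After a challenge he proposes $r\bot_3^\omega$ or $\ell\,b_{j-1}\bot_3^\omega$, and these plays avoid $V_2$. So $t_a\in P_2(\Lambda)$. All remaining vertices are in $\Lambda$, hence $\mathrm{nego}(\Lambda)\subseteq\Lambda$. By (C1), $r\bot_3^\omega$ is an SPE outcome, and player 1 loses it. ∎

## 5 Fixed number of players and fixed parameter tractability

### 5.1 Reduction to small zero-sum games

**Theorem 17.** *Let $N$ be the size of the input.*

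1. *For Reachability, Safety and Co-Büchi objectives, the constraint problem is solvable in time $2^{O(k)}N^{O(1)}$.*
2. *For Parity objectives, it is solvable in the same time with an oracle for parity games.*
3. *For Rabin objectives and each fixed $k\ge2$, it is coNP-complete.*

We let Prover reveal his proposal one vertex at a time, as in [3, 7]. To keep the game small, Challenger watches only one Streett pair at a time.

**Lemma 18.** *Suppose we are given sets $A_a\subseteq V$ and Streett objectives $S_a$, for $a$ in a finite set. Suppose that the proposals of $N_i(\Lambda)$ are exactly the plays that, for some $a$, stay in $A_a$ and satisfy $S_a$. Then one can build in polynomial time a game with the same winner from each $v\in V$, in which Prover's objective is the conjunction of "player $i$ loses" and a Büchi objective.*

*Proof.* From $v$, Prover chooses $a$ and builds a path from $v$ in $A_a$, step by step. At a time of his choice he announces the *tail* of this path. During the tail, Challenger holds at most one pair $(G,R)$ of $S_a$. At each vertex $u$ of the path, the following happens in order.

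1. In the tail, the pair held is released if $u\in R$. Challenger may then take any pair with $u\in G\setminus R$, replacing the one she holds.
2. If $u\in V_i$, Challenger may *interrupt* by choosing a successor of $u$, from which the game restarts.
3. If she does not, Prover chooses a successor in $A_a$.

A step is *accepting* if it is an interruption, or if it lies in the tail and Challenger holds no pair or has just taken one. Prover wins if he is never stuck, player $i$ loses the sequence of vertices, and infinitely many steps are accepting.

Suppose that Prover wins $N_i(\Lambda)$. He follows his current proposal $\rho$, announces the tail once only vertices of $\mathrm{Inf}(\rho)$ remain, and reads interruptions as challenges. Player $i$ loses the resulting play. If the interruptions stop, every pair taken in the last tail is eventually released or replaced. So Prover wins.

Conversely, fix a winning strategy in the new game. At each position, Prover proposes the path that this strategy produces when Challenger never interrupts and obeys the following rule. She orders the pairs by the time of the last visit to their set $R$, oldest first, with ties broken by index. She takes the first available pair whenever she holds none or it strictly precedes the one she holds.

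Suppose that this path violates a pair of $S_a$. Call a pair *stale* if its set $R$ is visited finitely often. Eventually the stale pairs precede all others in a fixed order and are never released. After a further visit in the tail to the set $G$ of the violated pair, Challenger holds a stale pair, and she replaces it only finitely often. Then only finitely many steps are accepting, which is impossible.

So the path is a proposal. Prover reads challenges as interruptions. An infinite negotiation then follows his winning strategy, so player $i$ loses it. ∎

*Proof of Theorem 17.* For Reachability and Safety objectives, take the product with the set of players whose set $F$ has been visited, as in [5]. Histories correspond bijectively. Since this set only grows, both types of objective become Büchi objectives, and Theorem 7 applies.

In the other cases, a play with payoff $p$ is $\Lambda$-consistent if and only if it stays in $A_p=V\setminus\bigcup_{p_j=0}(\Lambda\cap V_j)$.

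For Parity objectives, having payoff $p$ is a conjunction of parity conditions, hence a Streett objective of polynomial size. Apply Lemma 18 with the payoffs $p$ such that $p_i=0$ as indices. Now record the largest color of player $i$ seen since the last accepting step. Output it at accepting steps, and output $0$ at the others. Prover wins if and only if the largest recurring output is odd.

Thus $P_i(\Lambda)$ is given by a parity game of size $2^{O(k)}N^{O(1)}$, and $\Lambda^*$ is obtained by iteration. The final search for a $\Lambda^*$-consistent play uses Fact 2(c) once for each payoff. For Co-Büchi objectives these parity games have a bounded number of colors, so they are solvable in polynomial time.

For Rabin objectives, an index consists of a payoff $p$ and one pair $(G,R)$ for each winner. For fixed $k$ there are polynomially many indices. The objective $S_a$ consists of the Streett pairs $(V,G)$ and $(R,\emptyset)$ for each chosen pair, together with all the pairs of the losers. Lemma 18 yields a game of polynomial size in which Challenger has a Rabin objective. So "$v\notin P_i(\Lambda)$" is in NP by Fact 2(b). The last condition of (C2) is polynomial by Fact 2(c), using the same description of consistent plays. Hence negative instances are in NP. Hardness follows from Lemma 6. ∎

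### 5.2 P-completeness for Explicit Muller objectives with two players

**Theorem 19.** *The constraint problem for Explicit Muller objectives is P-complete with two players.*

By symmetry, the main task is to compute $P_1(\Lambda)$. With two players, a proposal either avoids $\Lambda$ or is won by player 2. The first kind leads to an ordinary zero-sum game, and we describe the second kind by trees.

Let $A$ be the set of vertices from which player 2 can ensure that $\Lambda$ is never visited and that player 1 loses. It is computable in polynomial time by Fact 2(b), after turning the vertices of $\Lambda$ into sinks where player 1 wins. Call an edge $(u,w)$ *forced* if $u\in V_1$ and $w\notin A$. Put $\mathcal B=\mathcal F_2\setminus\mathcal F_1$.

For $K,\Gamma\subseteq V$, a *$(K,\Gamma)$-tree* is a nonempty prefix-closed set of histories inside $K$ with a common first vertex, its *root*, such that:

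- **(T1)** if a node ends in $u$ and $(u,w)$ is forced with $w\in K$, then the extension of the node by $w$ is a node;
- **(T2)** no infinite branch has its set Inf in $\mathcal F_1$;
- **(T3)** every node has a descendant (possibly itself) ending in $\Gamma$, or lies on an infinite branch whose set Inf is in $\mathcal B$.

Let $W(K,\Gamma)$ be the set of roots of such trees. The subtree at any node is again a $(K,\Gamma)$-tree.

Let $K\ominus X$ be the set of vertices of $K$ from which no path of forced edges in $K$, possibly of length zero, reaches $X$. By (T1), the $(K,\Gamma)$-trees that avoid $X$ are exactly the $(K\ominus X,\Gamma)$-trees.

**Lemma 20.** $P_1(\Lambda)=A\cup W\bigl(V\ominus(\Lambda\cap V_1),\emptyset\bigr)$.

*Proof.* From $A$, Prover wins by proposing plays that follow the strategy of player 2. From the root of a tree, he proposes at each node the rest of a branch given by (T3). This play avoids $\Lambda\cap V_1$, is won by player 2 and is lost by player 1. A challenge either leads to $A$ or uses a forced edge, and in the second case it stays in the tree. By (T2), Prover wins.

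Conversely, suppose that Prover wins from $v\notin A$. Unfold his strategy into a tree of histories: follow the current proposal, and at each vertex of $V_1$ treat every other successor as a challenge. Nodes ending in $V_2$ have one child, and nodes ending in $V_1$ have all possible children. Player 1 loses every branch. From every node, some branch continues with a $\Lambda$-consistent play. In particular no node ends in $\Lambda\cap V_1$.

Call a node *live* if it lies on a branch won by player 2. The subtree at a node that is not live also avoids $\Lambda\cap V_2$. It is then a strategy of player 2 showing that this node ends in $A$. Hence the root is live, and so is every child of a live node along a forced edge. The live nodes form a $(V,\emptyset)$-tree that avoids $\Lambda\cap V_1$. ∎

**Lemma 21.** *The set $W(K,\Gamma)$ is computable in polynomial time.*

*Proof.* For $S\subseteq K$, let $\Gamma_S$ be the set of vertices of $S$ that are in $\Gamma$ or have a successor in $K\setminus S$. Call a nonempty set $S$ *dead* if $W(S,\Gamma_S)=\emptyset$. A subset $S'$ of $S$ is dead for $(S,\Gamma_S)$ if and only if it is dead for $(K,\Gamma)$, since both pairs give the same set $\Gamma_{S'}$. Call a vertex of $K$ *hopeless* if no path in $K$ from it reaches $\Gamma$ or has its set Inf in $\mathcal B$. This is testable in polynomial time, as $\mathcal B$ is an explicit list.

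*Claim 1. No $(K,\Gamma)$-tree visits a hopeless vertex or a dead set.*

The first part is (T3). For the second, if a node ends in $S$, its descendants that are reached without leaving $S$ form an $(S,\Gamma_S)$-tree.

*Claim 2. The set $S=K\setminus W(K,\Gamma)$ is empty or dead.*

Otherwise take an $(S,\Gamma_S)$-tree. At each node, and for each successor $w\in K\setminus S$ of its last vertex, graft a $(K,\Gamma)$-tree with root $w$. The result is a $(K,\Gamma)$-tree with its root in $S$, which is impossible.

*Claim 3. If no vertex is hopeless, every inclusion-minimal dead set $S$ belongs to $\mathcal F_1$.*

Suppose that $S\notin\mathcal F_1$. For $c\in S$ write $S_c=S\setminus\{c\}$. By minimality and Claim 2, $W(S_c,\Gamma_{S_c})=S_c$. Since no vertex is hopeless, each vertex of $S$ starts a path in $S$ that either ends in $\Gamma_S$ or is infinite with its set Inf in $\mathcal B$. We build a tree by alternating two phases, with a pointer $c$ that runs cyclically through $S$ along each branch.

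- A *path phase* adds such a path. Every other extension in $S$ of a node of this path is added as a child and starts a tree phase.
- A *tree phase* that starts at $u\neq c$ adds an $(S_c,\Gamma_{S_c})$-tree with root $u$, and adds the child $c$ to each of its nodes that has an edge to $c$. At each such child, or at once if $u=c$, the pointer advances and a path phase starts.

Condition (T1) holds by construction. An infinite branch either ends within one phase or has Inf equal to $S$, so (T2) holds. Condition (T3) is immediate for nodes of a path phase. It also holds in a tree phase, because every vertex of $\Gamma_{S_c}$ is in $\Gamma_S$ or has an edge to $c$. We obtain an $(S,\Gamma_S)$-tree, so $S$ is not dead. This proves the claim.

*The procedure.* As long as possible, choose as $X$ a hopeless vertex or a dead set that belongs to $\mathcal F_1$, and replace $K$ by $K\ominus X$. By Claim 1, $W(K,\Gamma)$ does not change. After at most $|V|$ rounds no choice is left, and then $W(K,\Gamma)=K$ by Claims 2 and 3. The procedure only needs to test whether $W(S,\Delta)=\emptyset$, for sets $S\in\mathcal F_1$ with $S\subseteq K$ and for arbitrary sets $\Delta$.

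*The tests.* We have $W(S,\Delta)\ne\emptyset$ if and only if $W(S,\Delta')\neq\emptyset$ for some $\Delta'\subseteq\Delta$ with $|\Delta'|\le1$. To see this, take an $(S,\Delta)$-tree and $\gamma\in\Delta$. If every node has a descendant ending in $\gamma$, the tree is an $(S,\{\gamma\})$-tree. Otherwise one of its subtrees is an $(S,\Delta\setminus\{\gamma\})$-tree, and we conclude by induction. So a table with at most $|V|+1$ entries for each $S\in\mathcal F_1$ answers all the tests.

We fill this table by increasing $|S|$. If $S=\{c\}$, a tree must be finite by (T2). One exists if and only if $c\in\Delta'$ and $c$ has no forced loop.

If $|S|\ge2$, every tree has a subtree that avoids some $c\in S$. Otherwise one could build a branch with Inf equal to $S$, against (T2). Hence $W(S,\Delta')\ne\emptyset$ if and only if $W(S\ominus\{c\},\Delta')\ne\emptyset$ for some $c\in S$. The procedure computes these sets from the entries for smaller members of $\mathcal F_1$. The total time is polynomial. ∎

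*Proof of Theorem 19.* Hardness follows from Lemma 6. Lemmas 20 and 21 let us compute $\Lambda^*$ in polynomial time. For each of the at most four payoffs allowed by the thresholds, delete the vertices of $\Lambda^*$ that belong to a loser. It remains to find a play from $v_0$ whose set Inf lies in an explicit list, or lies outside $\mathcal F_1\cup\mathcal F_2$. This is polynomial by Fact 2(b). ∎

This completes the proof of Theorem 1.

### 5.3 The number of players as the only parameter for weak SPEs

For Rabin, Streett and Muller objectives, the fixed parameter algorithms of [5] also take the size of the objectives as a parameter. That parameter cannot simply be dropped.

**Theorem 22.** *For Rabin, Streett and Muller objectives, the constraint problem for weak SPEs is W[2]-hard when parameterized by the number of players.*

*Proof.* We reduce from Set Cover, which is W[2]-hard [20]. Given nonempty sets $A_1,\dots,A_m$ with union $\mathbb Z_n$, it asks whether $\kappa$ of them suffice to cover $\mathbb Z_n$.

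The vertices are the elements $e\in\mathbb Z_n$ and the triples $(e,j,a)$ with $1\le j\le\kappa$ and $e\in A_a$. The edges are $e\to(e,j,a)\to e+1$. An extra player owns all vertices and never wins, so every profile is a weak SPE.

Player $j\le\kappa$ wins if at most one index $a$ occurs in the triples $(\cdot,j,a)$ that are visited infinitely often. This is the Rabin objective with the pairs $(V,\{(e,j,a'):a'\ne a\})$ for $1\le a\le m$. It is also a Muller objective: color $(e,j,a)$ with $a$, color all other vertices with $m+1$, and accept $\{m+1\}$ and the sets $\{a,m+1\}$.

Every play passes infinitely often through a triple for each element $e$. So some play is won by all of the players $1,\dots,\kappa$ if and only if a cover exists. For Streett objectives, use the same pairs and require these players to lose. ∎

## 6 Conclusion and future work

The constraint problem for SPEs is now classified for the nine classical types of ω-regular objectives, both in general and for every fixed number $k\geq2$ of players. With an arbitrary number of players, resisting infinite deviations leaves the complexity unchanged for six types and raises it for Rabin, Muller and Explicit Muller objectives, under the usual complexity assumptions. Proposition 15 also covers succinct conditions, such as Boolean combinations of Büchi objectives.

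Theorem 22 is only a lower bound, and the exact parameterized class of the problem for weak SPEs remains open. It would also be interesting to know whether the gap between two and three players appears for other explicitly listed preferences.

## References

[1] L. Brice. *Equilibria in Multiplayer Graph Games: An Algorithmic Study.* PhD thesis, arXiv:2605.19954.

[2] L. Brice. The weak negotiation function. arXiv:2611.34442, 2026.

[3] L. Brice, J.-F. Raskin, M. van den Bogaard. Subgame-perfect equilibria in mean-payoff games. CONCUR 2021.

[4] L. Brice, J.-F. Raskin, M. van den Bogaard. On the complexity of SPEs in parity games. CSL 2022.

[5] T. Brihaye, V. Bruyère, A. Goeminne, J.-F. Raskin. Constrained existence problem for weak subgame perfect equilibria with ω-regular Boolean objectives. arXiv:1806.05544, 2018; *Inf. Comput.*, article 104594, 2021.

[6] V. Bruyère, C. Grandmont, N. Meunier, J.-F. Raskin. Subgame perfection in graph games with ω-recognizable preference relations. arXiv:2609.22906, 2026.

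[7] K. Chatterjee, F. Horn, C. Löding. Obliging games. CONCUR 2010.

[8] E. A. Emerson, C. S. Jutla. The complexity of tree automata and logics of programs. *SIAM J. Comput.* 29, 1999.

[9] E. A. Emerson, C.-L. Lei. Modalities for model checking: branching time logic strikes back. *Sci. Comput. Program.* 8, 1987.

[10] J. Flesch, A. Predtetchinski. A characterization of subgame-perfect equilibrium plays in Borel games of perfect information. *Math. Oper. Res.* 42, 2017.

[11] A. Goeminne. Constrained existence of weak subgame perfect equilibria in multiplayer Büchi games. *Inf. Process. Lett.*, article 105996, 2020.

[12] E. Grädel, M. Ummels. Solution concepts and algorithms for infinite multiplayer games. In *New Perspectives on Games and Interaction*, 2008.

[13] D. Hausmann, M. Lehaut, N. Piterman. Symbolic solution of Emerson-Lei games for reactive synthesis. arXiv:2305.02793.

[14] D. Hausmann, N. Piterman. Faster and smaller solutions of obliging games. arXiv:2407.11856.

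[15] F. Horn. Explicit Muller games are PTIME. FSTTCS 2008.

[16] P. Hunter, A. Dawar. Complexity bounds for regular games. MFCS 2005.

[17] N. Immerman. Number of quantifiers is better than number of tape cells. *J. Comput. Syst. Sci.* 22, 1981.

[18] N. Klarlund, D. Kozen. Rabin measures and their applications to fairness and automata theory. LICS 1991.

[19] Z. Liang, B. Khoussainov, M. Xiao. Connectivity in the presence of an opponent. ESA 2023.

[20] R. G. Downey, M. R. Fellows. *Parameterized Complexity.* Springer, 1999.

[21] R. McNaughton. Infinite games played on finite graphs. *Ann. Pure Appl. Logic* 65, 1993.

[22] L. J. Stockmeyer. The polynomial-time hierarchy. *Theor. Comput. Sci.* 3, 1976.

[23] L. J. Stockmeyer, A. R. Meyer. Word problems requiring exponential time. STOC 1973.

[24] M. Ummels. Rational behaviour and strategy construction in infinite multiplayer games. FSTTCS 2006.

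[25] M. Ummels. The complexity of Nash equilibria in infinite multiplayer games. FoSSaCS 2008.

[26] M. Ummels, D. Wojtczak. The complexity of Nash equilibria in stochastic multiplayer games. *Log. Methods Comput. Sci.* 7, 2011.

[27] W. Zielonka. Infinite games on finitely coloured graphs with applications to automata on infinite trees. *Theor. Comput. Sci.* 200, 1998.

[28] *Explicit strongly polynomial bounds for mean-payoff and parity games.* Preprint, arXiv:2612.09645, 2026.
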